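\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\ba}{\mathcal{B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\hess}{\operatorname{hess}}
\newcommand{\ann}{\operatorname{Ann}}

\begin{document}

\title{On mixed Hessians and the generic linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gondim and Zappal\`a showed that, in a standard graded Artinian Gorenstein
algebra, the matrix of multiplication by a power of a linear form is a dual
mixed Hessian, up to a factorial. We give a proof which consists of one
differentiation with respect to the coefficients of the linear form. It does
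not use the differential Euler formula, on which the earlier proofs rest, and
it yields that formula as a special case. We deduce the Hessian criteria for
strong and weak Lefschetz elements. We also give a short proof that Tur\'an
algebras fail the Weak Lefschetz Property.
\end{abstract}

\maketitle

\section*{Introduction}

Forms with vanishing Hessian have been studied since the work of Hesse and of
Gordan and Noether \cite{GN}. The Lefschetz properties are more recent: they
entered Commutative Algebra through the applications of the Hard Lefschetz
Theorem found by Stanley \cite{St}. The two subjects were joined by Watanabe
\cite{Wa} and by Maeno and Watanabe \cite{MW}, who described the strong
Lefschetz elements of an Artinian Gorenstein algebra $A=Q/\ann(f)$ by means of
the higher Hessians of $f$.

Gondim and Zappal\`a extended this description to every map
$L^{l-k}\colon A_k\to A_l$. Their main result \cite[Theorem 2.4]{GZ2} says that
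the matrix of this map is $(l-k)!$ times a dual mixed Hessian of $f$, evaluated
at the vector $L^\perp$ of coefficients of $L$. Almeida, Andrade and Gondim
\cite{AAG} later obtained a version for algebras which need not be Gorenstein.

All the proofs we know have two parts. The first is a lemma, the
\emph{differential Euler formula}
\begin{equation}\label{eq:euler}
L^h(g)=h!\,g(L^\perp)\qquad\text{for every form $g$ of degree $h$.}
\end{equation}
It is stated without proof in \cite{MW,GZ2,AAG}, and it is proved by a
multinomial expansion in \cite[Section 3]{MMSW}. The second part pairs with a
dual basis, so as to write each entry of the matrix as $L^{l-k}(g)$ for a
suitable form $g$, and then applies the lemma.

Here we do without the lemma and without the reduction to it. We never let $L$
act as a differential operator. Instead we treat its coefficients as variables
and observe that differentiation changes the two sides of the theorem in the
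same way (see Theorem \ref{thm:main}). The only fact required is that a form of
positive degree is determined by its partial derivatives, and this fact is
already needed to define the dual mixed Hessian. The earlier proofs are short,
so the saving in length is small. The gain is that the theorem needs no
auxiliary identity, not even Euler's relation of first order.

Differentiating powers of a linear form is a classical device of apolarity, see
\cite[Chapter 1]{IK}. It also underlies the description of the dual generator
of $A$ as a volume polynomial, see \cite[Theorem 1.1]{Ka}, which corresponds to
the case $k=0$, $l=\deg f$ below. Our contribution is to notice that it proves
the whole theorem at once. The statements themselves are due to the authors
cited.

The paper is divided into three sections. The first one fixes the notation. The
second one contains the proof of the main theorem and the resulting criteria for
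Lefschetz elements, Corollary \ref{cor:criteria}. The last one, which is
independent of the second, shortens the proof of the theorem of \cite{GZ2} on
Tur\'an algebras.

\section{Artinian Gorenstein algebras and the Lefschetz properties}

\subsection{Lefschetz properties}

Let $\K$ be a field of characteristic zero and let $A=\bigoplus_{k=0}^dA_k$,
with $A_d\neq0$, be a standard graded Artinian $\K$-algebra. We write
$h_k=\dim_\K A_k$.

\begin{defin}
An element $L\in A_1$ is a \emph{strong Lefschetz element} if the multiplication
map $L^{l-k}\colon A_k\to A_l$ has maximal rank for all $0\le k\le l\le d$. It is
a \emph{weak Lefschetz element} if this holds whenever $l=k+1$. If such an
element exists, $A$ has the \emph{Strong} (respectively \emph{Weak})
\emph{Lefschetz Property}, abbreviated SLP (respectively WLP).
\end{defin}

\begin{rmk}\label{rmk:onto}
If $L\colon A_k\to A_{k+1}$ is surjective, then so is
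$L\colon A_{k+1}\to A_{k+2}$, because $A_{k+2}=A_1A_{k+1}=LA_1A_k=LA_{k+1}$.
\end{rmk}

\subsection{Macaulay--Matlis duality}

Let $Q=\K[X_1,\ldots,X_n]$ act on $R=\K[x_1,\ldots,x_n]$ by
$X_t=\partial/\partial x_t$. From now on $f\in R_d$ is a nonzero form and
$A=Q/\ann(f)$. By Macaulay's theorem, these are exactly the standard graded
Artinian Gorenstein algebras of socle degree $d$ (see \cite[Theorem 2.1]{MW}).
For $\alpha\in A_k$ the form $\alpha(f)\in R_{d-k}$ is well defined, and it is
zero only if $\alpha=0$. For $L=a_1X_1+\ldots+a_nX_n$ we put
$L^\perp=(a_1,\ldots,a_n)$.

In characteristic zero, a nonzero form of positive degree has a nonzero first
partial derivative. Hence, for $0\neq\beta\in A_l$, some derivative of order
$d-l$ of $\beta(f)$ is a nonzero constant. Since this holds for every $l$, the
pairings
$$A_{d-l}\times A_l\to\K,\qquad(\gamma,\beta)\mapsto(\gamma\beta)(f),$$
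are perfect, and $h_l=h_{d-l}$. Thus a basis $(\beta_1,\ldots,\beta_s)$ of $A_l$
has a \emph{dual basis} $(\beta_1^*,\ldots,\beta_s^*)$ of $A_{d-l}$, defined by
$(\beta_i^*\beta_j)(f)=\delta_{ij}$. Equivalently,
\begin{equation}\label{eq:dual}
\beta=\sum_{i=1}^s(\beta_i^*\beta)(f)\,\beta_i\qquad\text{for all }\beta\in A_l.
\end{equation}
In \cite{GZ2} our $\beta_i^*$ is written $\vartheta/\beta_i$, where
$\vartheta\in A_d$ is the element with $\vartheta(f)=1$.

\section{Mixed Hessians and the generic linear form}

Let $\ba_k=(\alpha_1,\ldots,\alpha_r)$ and $\ba_l=(\beta_1,\ldots,\beta_s)$ be
bases of $A_k$ and $A_l$.

\begin{defin}[\cite{GZ2}]
The \emph{mixed Hessian} and the \emph{dual mixed Hessian} of $f$ are the
matrices
$$\Hess_f^{(k,l)}=\big[(\alpha_i\beta_j)(f)\big]_{r\times s},\qquad
\Hess_f^{(l^*,k)}=\big[(\beta_i^*\alpha_j)(f)\big]_{s\times r}.$$
We write $\hess_f^k=\det\Hess_f^{(k,k)}$. In particular $\hess^0_f=f$ for the
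basis $(1)$ of $A_0$.
\end{defin}

\begin{thm}[{\cite[Theorem 2.4]{GZ2}}]\label{thm:main}
Let $0\le k\le l\le d$ and let $L=a_1X_1+\ldots+a_nX_n\in A_1$. The matrix of
$L^{l-k}\colon A_k\to A_l$ in the bases $\ba_k$ and $\ba_l$ is
$$(l-k)!\,\Hess_f^{(l^*,k)}(L^\perp).$$
\end{thm}

\begin{proof}
Let $\Lambda=x_1X_1+\ldots+x_nX_n$ be the generic linear form, a polynomial in
$x_1,\ldots,x_n$ with coefficients in $A$. We show, by descending induction on
$k$, that
\begin{equation}\label{eq:main}
\frac{\Lambda^{l-k}}{(l-k)!}\,\alpha=\sum_{i=1}^s(\beta_i^*\alpha)(f)\,\beta_i
\qquad\text{for all }\alpha\in A_k.
\end{equation}
For $k=l$ this is \eqref{eq:dual}. For $k<l$, applying $\partial/\partial x_t$
replaces $(k,\alpha)$ by $(k+1,X_t\alpha)$ on both sides: on the left because
$\partial\Lambda/\partial x_t=X_t$, on the right because $X_t$ acts on $R$ as
$\partial/\partial x_t$. By induction the two sides have the same partial
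derivatives. They are homogeneous of positive degree $l-k$ in $x$, so they are
equal. Now take $\alpha=\alpha_j$ and $x=L^\perp$.
\end{proof}

\begin{rmk}
For $k=0$, $l=d$ and $\beta_1=\vartheta$ we have $\beta_1^*=1$, and the theorem
reads $L^d=d!\,f(L^\perp)\,\vartheta$. Applying both sides to $f$ gives
\eqref{eq:euler} for the arbitrary nonzero form $f$. So every proof of the
theorem also proves \eqref{eq:euler}. In the proof above, the general case costs
no more than this special one.
\end{rmk}

\begin{rmk}
The argument is unchanged for $A=Q/I$, where $I$ is any homogeneous ideal. Let
$p_1,\ldots,p_s\in R_l$ be the forms annihilated by $I$ such that
$\beta_j(p_i)=\delta_{ij}$, and write $\alpha(p_i)$ in place of
$(\beta_i^*\alpha)(f)$ in \eqref{eq:dual} and \eqref{eq:main}. We find that
$L^{l-k}\colon A_k\to A_l$ has matrix $(l-k)!\,[\alpha_j(p_i)](L^\perp)$, which
is the main theorem of \cite{AAG}.
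\end{rmk}

For completeness we derive the criteria of \cite[Corollary 2.5]{GZ2}. The first
one goes back to \cite[Theorem 4]{Wa} and \cite[Theorem 3.1]{MW}.

\begin{cor}[Hessian criteria]\label{cor:criteria}
Let $d\geq1$, let $q=\lfloor d/2\rfloor$ and let $L\in A_1$. For
$0\le k\le l\le d$,
$$\rk\big(L^{l-k}\colon A_k\to A_l\big)=\rk\Hess_f^{(k,d-l)}(L^\perp),$$
and the map has maximal rank if and only if the matrix does. Moreover:
\begin{enumerate}
\item $L$ is a strong Lefschetz element if and only if
$\hess_f^k(L^\perp)\neq0$ for $k=0,\ldots,q$.
\item For $d$ odd, $L$ is a weak Lefschetz element if and only if
$\hess_f^q(L^\perp)\neq0$. For $d$ even, it is one if and only if
$\Hess_f^{(q-1,q)}(L^\perp)$ has maximal rank.
\end{enumerate}
\end{cor}

\begin{proof}
The $\beta_i^*$ form a basis of $A_{d-l}$, and with this basis
$\Hess_f^{(k,d-l)}$ is the transpose of $\Hess_f^{(l^*,k)}$. A change of bases
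multiplies a mixed Hessian by invertible constant matrices. So the first
assertion follows from Theorem \ref{thm:main}.

(1) The condition says that $L^{d-2k}\colon A_k\to A_{d-k}$ is bijective for all
$k\le q$, so it is necessary. Assume that it holds and let $k\le l$. If
$k+l\le d$, the bijection $A_k\to A_{d-k}$ factors through $A_l$, and
$L^{l-k}\colon A_k\to A_l$ is injective. If $k+l\geq d$, the bijection
$A_{d-l}\to A_l$ factors through $A_k$, and $L^{l-k}\colon A_k\to A_l$ is
surjective.

(2) Let $\mu_i\colon A_i\to A_{i+1}$ be multiplication by $L$. The mixed Hessians
attached to $\mu_i$ and $\mu_{d-1-i}$ are transposes of each other, so one of
these maps has maximal rank if and only if the other does. For both parities of
$d$ the condition says that $\mu_q$ has maximal rank, so it is necessary.

Assume that it holds. If $h_q<h_{q+1}$, then $d=2q$ and $h_{q-1}=h_{q+1}>h_q$.
The map $\mu_{q-1}$, having maximal rank, would be surjective, and by Remark
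\ref{rmk:onto} so would $\mu_q$, which is absurd. Hence $h_q\geq h_{q+1}$ and
$\mu_q$ is surjective. By Remark \ref{rmk:onto}, $\mu_i$ is surjective for all
$i\geq q$. For $i<q$ we have $d-1-i\geq q$, so $\mu_i$ has maximal rank too.
\end{proof}

\section{Tur\'an algebras}

Tur\'an algebras were introduced in \cite{GZ1} to show that Gorenstein algebras
presented by quadrics can fail the WLP. In \cite{GZ2} all of them are shown to
fail it, by means of three lemmas on bigraded mixed Hessians. One can instead
write down an element of the kernel. The idea of multiplying elements of kernels
is familiar from tensor products, see \cite[Lemma 7.8]{BMMNZ}; for related
examples see \cite[Section 5]{DN}.

\begin{defin}[\cite{GZ1}]
Let $d\geq3$ and $m_1,\ldots,m_{d-1}\geq2$. The \emph{Tur\'an algebra}
$TA(m_1,\ldots,m_{d-1})$ is $Q/\ann(f)$, where
$$f=\sum_{J}x_J\,u_{1,j_1}\cdots u_{d-1,j_{d-1}}.$$
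Here $J=(j_1,\ldots,j_{d-1})$ runs over the tuples with $1\le j_i\le m_i$, and
the $x_J$ and the $u_{i,j}$ are the variables of $R$.
\end{defin}

\begin{thm}[{\cite[Theorem 4.12]{GZ2}}]
Let $A=TA(m_1,\ldots,m_{d-1})$. For no $L\in A_1$ is the map $L\colon A_1\to A_2$
injective. In particular, $A$ fails the WLP.
\end{thm}

\begin{proof}
Since $m_i\geq2$, there is a nonzero linear form $w_i$ in
$u_{i,1},\ldots,u_{i,m_i}$ with $L(w_i)=0$. The product $w=w_1\cdots w_{d-1}$ is
a nonzero linear combination of the monomials $\partial f/\partial x_J$, so
$w=\xi(f)$ for some nonzero $\xi\in A_1$. The Leibniz rule gives $L(w)=0$, that
is, $L\xi=0$.

If $L$ were a weak Lefschetz element, then $L\colon A_1\to A_2$ would be
surjective and $h_1>h_2$. Remark \ref{rmk:onto} would then give
$h_1>h_2\geq\ldots\geq h_{d-1}=h_1$, a contradiction.
\end{proof}

\end{document}
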